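# True geodesics in a Poissonian city

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the shortest route, along the lines of a stationary isotropic Poisson line process of unit intensity, between two points at distance $n$. Kendall [*Ann. Appl. Probab.* **21** (2011) 801–842] showed that its mean excess over $n$ lies asymptotically between $0.2725\log n$ and $\frac43\log n$. We prove that the mean excess is $\kappa\log n+O(1)$ for a constant $\kappa$, that the variance is asymptotic to a positive multiple of $\log n$, and that the fluctuations are Gaussian. The constant satisfies $1/\pi\le\kappa<7/8$; its exact value is not determined. We also prove that every network of length $O(n)$ on $n$ well-spread nodes has average excess $\Omega(\log n)$. This order is optimal, and improves the bound $\Omega(\sqrt{\log n})$ of Aldous and Kendall.

## 1. Introduction

A road network can be cheap to build and still offer almost straight journeys. Aldous and Kendall (2008) proved this for $n$ nodes in a square of area $n$. They added links of total length $\varepsilon n$, mostly Poisson lines, to the Steiner tree, and so reduced the average *excess* (route length minus Euclidean distance) to $O(\log n)$. For equidistributed nodes they also proved that any network of length $O(n)$ has average excess $\Omega(\sqrt{\log n})$.

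Kendall (2011) studied the network formed by the Poisson lines alone, the *Poissonian city*. Most of his results concern explicit *semiperimeter routes*, whose mean excess between points at distance $n$ is asymptotic to $\frac43\log n$. Less is known about the shortest routes, or *true geodesics*. His Theorem 4 bounds their mean excess below by $(2\log4-\frac52+o(1))\log n$, where the constant is $0.2725\ldots$. He conjectured that semiperimeter routes are not geodesics (his Section 2.3), and asked whether a general network can achieve sublogarithmic excess (his Section 5).

Kendall (2014) continues the study of traffic along semiperimeter routes. Shortest paths in deterministic line arrangements have been examined by Eppstein and Hart (1999) and Kavitha and Varadarajan (2003), among others. We know of no later improvement to either of the two lower bounds above.

### 1.1. Notation and basic concepts

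Let $\Pi$ be the stationary isotropic Poisson line process for which a unit segment is hit by one line on average. Put $p^-=(0,0)$ and $p^+=(n,0)$. Delete the lines that separate these points, and let $\mathcal C$ be the closed convex cell that then contains both. The $x$-axis leaves $\mathcal C$ at a point $q^-$ to the left of $p^-$ and a point $q^+$ to the right of $p^+$.

As in Kendall (2011), a *route* goes straight from $p^-$ to $q^-$, follows lines of $\Pi$ to $q^+$, and goes straight to $p^+$. The two semiperimeter routes follow $\partial\mathcal C$. If $\theta$ is the direction of travel and $s$ is arc length, then the excess of a route is
$$\int(1-\cos\theta)\,ds .$$
We write $\mathcal E_n$ for the least excess of any route.

The letter $C$ denotes constants whose values may change. In a bound for an $L^p$ norm it may depend on $p$.

### 1.2. Shortest connections

We address four questions.

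1. Does $\mathbb E[\mathcal E_n]/\log n$ converge, and how does $\mathcal E_n$ fluctuate? (Theorem 6.)
2. How large is the limit? (Theorem 7.)
3. Are semiperimeter routes geodesics? (Corollary 8.)
4. Can another network of comparable length do better than logarithmic excess? (Theorem 9.)

### 1.3. Directory of results

Section 2 gives a deterministic restriction on the turns of a geodesic. Section 3 introduces a stationary minimization problem and proves limit theorems for it. In Section 4 we show that its value differs from $\mathcal E_n$ by an error with bounded moments. The main step is Lemma 4, which excludes steep segments. We obtain
$$\mathbb E[\mathcal E_n]=\kappa\log n+O(1),\qquad \operatorname{Var}[\mathcal E_n]=\sigma^2\log n+O(\sqrt{\log n}),$$
and a central limit theorem, with $\sigma>0$ and $0.3183<\kappa<0.8722$. Thus true geodesics save more than a third of the semiperimeter excess. Section 5 proves the $\Omega(\log n)$ bound for general networks.

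Our lower bounds develop those of Aldous and Kendall (2008) and Kendall (2011), which charge a path for its angle with the straight connection. We charge it for lateral displacement as well, in the manner of Hardy's inequality.

## 2. The turns of a geodesic

We use two costs for a displacement $v=(v_1,v_2)$:
$$h_1(v)=|v|-v_1,\qquad h_2(v)=\frac{v_2^2}{2v_1}.$$
When $h_2$ is used, paths must move to the right. The first cost is the excess, and the second is its quadratic approximation. We have $h_1\le h_2$. Both costs are positively homogeneous, and satisfy $h(v+v')<h(v)+h(v')$ unless $v$ and $v'$ have the same direction.

Fix a locally finite family of lines, no two parallel. A *geodesic* is a path along these lines of least cost between its ends. Its *segments* are its maximal straight pieces.

**Lemma 1.** *For either cost, a geodesic has the following properties.*

*(a) It meets each line of the family in a connected set. Hence, after leaving a line by a left turn it stays strictly to the left of that line, and before joining a line by a left turn it lies strictly to the left of that line. The same holds for right turns.*

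*(b) If three consecutive turns alternate in sense, then the middle one is strictly smaller than at least one of the other two.*

Part (a) is standard for line arrangements. Part (b) is an exchange argument, in the spirit of those used in the computational geometry literature cited above.

*Proof.* (a) Between two visits to a line, it is strictly cheaper to follow the line than to do anything else.

(b) Suppose that the turns are left, right, left, and that the middle one is at least as large as both the others. Let $e_1,\dots,e_4$ be the directions of the four segments, and let $G$ be the convex cone spanned by $e_2$ and $e_3$. Then $e_1,e_4\in G$. They lie in its interior, since no two lines are parallel.

Let $P$ be the start of the second segment and $P'$ the end of the third, so that $v=P'-P\in G$. By (a), $P'$ is strictly to the left of the first line and $P$ is strictly to the left of the fourth. Therefore $v=\lambda e_1+\mu e_4$ with $\lambda,\mu>0$, and we can travel from $P$ to $P'$ using only the first and fourth lines.

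Let $h^*$ be the linear function that agrees with $h$ at $e_2$ and $e_3$. The geodesic pays $h^*(v)$ between $P$ and $P'$. The new path pays less, because $h<h^*$ in the interior of $G$. This is a contradiction. ∎

## 3. A stationary minimization problem

### 3.1. Change of coordinates

Let $\Xi$ be a unit-intensity Poisson process of points $(\alpha,\beta)\in\mathbb R^2$. Identify $(\alpha,\beta)$ with the line of height $\beta\sqrt{2n}$ at $x=0$ and height $\alpha\sqrt{2n}$ at $x=n$. Written as $y=ax+b$, these lines have intensity $\frac12\,da\,db$. This is the improper line process of Kendall (2011, Section 3.3). As in that paper, we obtain $\Pi$ by thinning, retaining each line independently with probability $(1+a^2)^{-3/2}$.

For $0<x<n$ put
$$t=\log\frac{x}{n-x},\qquad \omega=\frac{dx}{dt}=\frac{x(n-x)}n,\qquad z=\frac{y}{\sqrt{2\omega}} .$$
A similar logarithmic time change is used for convex hulls by Groeneboom (1988). The lines become the curves $z=\alpha e^{t/2}+\beta e^{-t/2}$, which do not depend on $n$. Differentiation gives
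$$\tfrac12\Big(\frac{dy}{dx}\Big)^2dx=\big(\dot z-\tfrac12z\tanh\tfrac t2\big)^2dt=\big(\dot z^2+\tfrac14z^2\big)\,dt-d\big(\tfrac12z^2\tanh\tfrac t2\big).\tag{1}$$
We call $\dot z^2+\frac14z^2$ the *rate* of a path, and its integral the *action*. By (1), the $h_2$-cost is at most twice the action. It also differs from the action by at most $z^2/2$ at each end.

Give each line the *center* $\tau=\log|\beta/\alpha|$ and the *size* $c=|\alpha\beta|$. There are four types of line:

- *upper* and *lower barriers*, $z=\pm2\sqrt c\cosh\frac{t-\tau}2$, which do not separate $p^-$ from $p^+$;
- *rising* and *falling lines*, $z=\pm2\sqrt c\sinh\frac{t-\tau}2$, which do.

The four types form independent Poisson processes of intensity $\frac12\,d\tau\,dc$, so the model is stationary in $t$. Every line has rate $\frac12(\alpha^2e^t+\beta^2e^{-t})=c\cosh(t-\tau)$.

Call $z\in H^1(\mathbb R)$ *admissible* for a bounded interval $I$ if its graph over $I$ consists of finitely many pieces of lines of $\Xi$. Put
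$$\mathcal A(z)=\int_{\mathbb R}\big(\dot z^2+\tfrac14z^2\big)\,dt,\qquad D(I)=\inf\{\mathcal A(z):z\text{ admissible for }I\}.$$
Define $D^\circ(I)$ in the same way, using only lines centered in $I$. The variables $D^\circ(I)$ are independent for intervals with disjoint interiors.

We record three elementary facts.

*Continuation.* The cheapest continuation along a half-line from the value $z_0$ decays exponentially and has action $z_0^2/2$.

*Clipping.* If $z$ is admissible and $u$ is an upper barrier, then $\min(z,u)$ is admissible and has no greater action. Indeed, $\{z>u\}$ is bounded, and $u$ minimizes the action on each of its components because $\ddot u=u/4$. Lower barriers can be used in the same way.

*Least rate.* At a fixed time, the lines of rate at most $q$ fill an ellipse of area $2\pi q$ in the $(\alpha,\beta)$-plane. The least rate therefore has mean $1/(2\pi)$, and
$$\mathbb E[D(I)]\ge\frac{|I|}{2\pi}.\tag{2}$$

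### 3.2. Gates and approximate additivity

*Window* $k$ is the interval $[k,k+1]$, where $k\in\mathbb Z$. Its four *gate lines* are chosen as follows. First take the upper and lower barriers of least size centered in the window, and let $m_k$ be the maximum of $1$ and their sizes. Then take the smallest rising line and the smallest falling line that are centered in the middle third of the window and have size at least $100m_k$.

Let $R_k$ be the largest of the four sizes. The $R_k$ are independent and identically distributed, with exponential tails. Over the window:

- the gate barriers satisfy $|z|<3\sqrt{m_k}$;
- the other two gate lines cross the whole band $|z|\le3\sqrt{m_k}$;
- all four have rate at most $2R_k$.

For $j<k$, consider the lower envelope of the upper gate barriers of windows $j,\dots,k$. An upper barrier satisfies $|\dot z|\le z/2$, so this envelope has action at most $CR_i$ over window $i$.

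Now take two paths lying between all the gate barriers of these windows, one crossing window $j$ and the other crossing window $k$. We can leave the first path on the rising gate line of window $j$, follow the envelope, and descend to the second path on the falling gate line of window $k$. This *bypass* has action at most $C(R_j+\dots+R_k)$.

The *depth* of a window in an interval with integer ends is its distance from the complement of that interval. We shall twice use the following consequence of Hölder's inequality. If the $Y_d$ have moments of each order bounded uniformly in $d$, and $N$ has an exponential tail, then
$$\Big\|\sum_{d\le N+1}Y_d\Big\|_p\le\sum_{d\ge0}\|Y_d\|_{2p}\,\mathbb P[N\ge d-1]^{1/(2p)}\le C.\tag{3}$$

**Lemma 2.** *Let $I=[i,j]$ and $J=[j,k]$, where $i<j<k$ are integers, and let $1\le p<\infty$. Then:*

*(a) $D(I)\le D^\circ(I)\le C(R_i+\dots+R_{j-1})$;*

*(b) $|D(I\cup J)-D(I)-D(J)|\le C(R_{j-1}+R_j)$;*

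*(c) $\|D^\circ(I)-D(I)\|_p\le C$.*

*Proof.* For (a), follow the envelope of the upper gate barriers.

For (b), clip all paths by the gate barriers of windows $j-1$ and $j$. Paths for $I$ and for $J$ can then be joined by a bypass. Conversely, a path for $I\cup J$ can be cut at $j$, and the two parts continued, at an extra cost $z(j)^2\le9R_j$.

For (c), call window $l$ of $I$ *invaded* if a line centered outside $I$ enters the band $|z|\le3\sqrt{R_l}$ over that window. If the center of such a line is at distance $u\ge1$ from the window, then its size is at most $CR_le^{-u}$. Lines centered outside $I$ are independent of $R_l$. A window of depth $d$ is therefore invaded with probability at most $Ce^{-d}$. So the greatest depth $N$ of an invaded window (zero if there is none) has an exponential tail, uniformly in $I$.

Let $W$ be the sum of the $R_l$ over windows of depth at most $N+1$. Clip a path for $I$ by all the gate barriers of $I$. At depths greater than $N$ it then uses only lines centered in $I$. Replace its two ends by the envelope of the upper gate barriers, making the connections by gate lines in the two windows of depth $N+1$. This gives $D^\circ(I)\le D(I)+CW$. If $I$ is too short to contain those two windows, the same inequality follows from (a). Now apply (3). ∎

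### 3.3. Limit theorems

**Lemma 3.** *There are constants $\gamma\ge1/(2\pi)$ and $\varsigma>0$ such that, as $k\to\infty$ through the integers,*
$$\mathbb E\big[D[0,k]\big]=\gamma k+O(1),\qquad \operatorname{Var}\big[D[0,k]\big]^{1/2}=\varsigma\sqrt k+O(1),$$
*and $(D[0,k]-\gamma k)/\sqrt k$ converges in distribution to $N(0,\varsigma^2)$.*

*Proof.* By Lemma 2(c) we may pass freely between $D$ and $D^\circ$, and both are additive up to errors bounded in $L^2$. Fekete's lemma, applied to the means plus and minus a constant, gives the first assertion. The bound on $\gamma$ is (2).

*Variance.* Let $s(k)$ be the standard deviation of $D^\circ[0,k]$. Independence gives
$$\big|s(j+k)-\sqrt{s(j)^2+s(k)^2}\big|\le C.$$
Taking $j=k$ and iterating shows that $2^{-i/2}s(2^ik)$ has a limit $\bar s(k)$, with $|\bar s(k)-s(k)|\le C$. Applying the inequality to $2^ij$ and $2^ik$ then shows that $\bar s^{\,2}$ is additive. Hence $\bar s(k)=\varsigma\sqrt k$ for some $\varsigma\ge0$.

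*Positivity.* Fix a large integer $m$. Let $B$ be the set of possible upper barriers with size at most $e^{-m}$ and center in $[m+1,k-m-1]$. Its intensity measure is $|B|=\frac12e^{-m}(k-2m-2)$.

For $\ell\in B$, let $J$ be the interval of length $2m$ whose midpoint is the integer nearest to the center of $\ell$. Following $\ell$ over $J$ and continuing at both ends has action at most $C$, uniformly in $m$. Without $\ell$, the mean of $D(J)$ is at least $m/\pi$, by (2).

Apply Lemma 2(b) at both ends of $J$, for $\Xi$ and for $\Xi\cup\{\ell\}$. We may use the gates of $\Xi$ in both cases, since the proof requires only that those lines be present. It follows that adding $\ell$ lowers the mean of $D[0,k]$ by at least $m/\pi-C$. Choose $m$ to make this at least $1$.

Let $\nu$ count the lines of $\Xi$ in $B$. By the Mecke formula, $\operatorname{Cov}(D[0,k],\nu)$ is the integral over $B$ of the mean change caused by adding a line. It is therefore at most $-|B|$. Since $\operatorname{Var}[\nu]=|B|$, the Cauchy–Schwarz inequality gives $\operatorname{Var}[D[0,k]]\ge|B|$. Thus $\varsigma>0$.

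*Normality.* Bisect $[0,k]$ repeatedly at integers, as evenly as possible, until there are $2^i\asymp k^{4/5}$ pieces. The centered additivity errors for $D^\circ$ made at any one level are independent and bounded in $L^2$. Their total over all levels is therefore $O(2^{i/2})=o(\sqrt k)$ in $L^2$.

The values of $D^\circ$ on the final pieces are independent. Their variances sum to $(\varsigma^2+o(1))k$. By Lemma 2(a), their third absolute central moments sum to $O(k^{4/5}k^{3/5})=o(k^{3/2})$. Lyapunov's theorem completes the proof. ∎

## 4. True geodesics in the Poissonian city

Put $T=\lfloor\log n\rfloor$ and $I=[-T,T]$. We shall compare $\mathcal E_n$ with $D(I)$. The thinning and the change of cost both have little effect on nearly horizontal lines. The difficulty is to show that optimal paths use no others.

### 4.1. Steep segments are not used

Consider window $k$ of $I$, with depth $d$, and put $X=e^d$. Over this window $\omega$ and $\min(x,n-x)$ are comparable to $X$, and so is its width in the $x$-coordinate. Define
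$$M=X^{1/25},\qquad \phi=\frac{M}{\sqrt X},\qquad \Phi=\frac{M^6}{\sqrt X},\qquad \delta=\frac{1}{M^{4}\sqrt X}.$$
The *box* of the window is the region $k-3\le t\le k+4$, $|z|\le3\sqrt M$. In the original coordinates it has width $O(X)$ and height $O(\sqrt{MX})$.

The *inclination* of a line is its acute angle with the horizontal. Call the window *good* if $d\ge d_0$, where $d_0$ is a sufficiently large constant, and the following conditions hold.

1. $R_i\le M$ whenever $|i-k|\le3$.
2. Every line of $\Xi$ that meets the box and has inclination at most $\Phi$ belongs to $\Pi$.
3. Any two lines of $\Xi$ that meet the box and have inclination at most $\phi$ differ in direction by at least $\delta$.

Lines of slope $a$ that meet the box have intercepts in an interval of length $O(\sqrt{MX}+|a|X)$. Each is discarded with probability $O(a^2)$. So condition 2 fails with probability $O(\Phi^4X)=O(1/M)$. Counting pairs shows that condition 3 fails with probability $O(\phi\delta(\phi X)^2)=O(1/M)$. Together with the exponential tail of $R_i$, this gives
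$$\mathbb P[\text{a given window of depth }d\text{ is not good}]\le Ce^{-d/25}.\tag{4}$$

For a good window, the gate lines of the seven windows in condition 1 have inclination $O(\sqrt{M/X})$, by (1). They therefore belong to $\Pi$.

We consider two kinds of path $\Gamma$.

**(A)** $\Gamma$ is an $h_1$-geodesic of $\Pi$ from $q^-$ to $q^+$. It lies in $\mathcal C$, by Lemma 1(a).

**(B)** Take a finite set $\Xi'\subset\Xi$ containing the gate lines of $I$ and the lines bounding $\mathcal C$. Choose $z$ to minimize $\mathcal A$ among functions admissible for $I$ and built from $\Xi'$. By clipping, take it to lie between all the barriers of $\Xi'$. Let $\Gamma$ be its graph over $I$. By (1), this is an $h_2$-geodesic of $\Xi'$.

Directions of segments are measured in $(-\pi,\pi)$, so that backward motion is allowed for in case (A).

**Lemma 4.** *In either case, every segment of $\Gamma$ having a point over a good window has direction $|\theta|\le\Phi$.*

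*Proof.* Let window $k$ be good. Taking $d_0$ large makes $M$ large.

*Step 1: a local cost bound.* The path $\Gamma$ lies in the convex region between the gate barriers of windows $k-3,\dots,k+3$. A line that crosses this region from bottom to top over these windows meets it nowhere else. Such a line separates the ends of $\Gamma$.

This applies to the rising gate line of window $k-2$ and the falling gate line of window $k+2$. Let $\Gamma'$ be the part of $\Gamma$ between its visits to these lines. By Lemma 1(a), $\Gamma'$ lies over the five central windows and includes all of $\Gamma$ over the three central windows. Comparison with the bypass gives
$$\int_{\Gamma'}(1-\cos\theta)\,ds\le CM .$$
Since $1-\cos\theta\ge\theta^2/C$, it follows that
$$\int_{\Gamma'\cap\{|\theta|>\phi\}}ds\le\frac{CX}M,\qquad \int_{\Gamma'\cap\{|\theta|>\Phi\}}|\theta|\,ds\le\frac{CM}\Phi .\tag{5}$$

*Step 2: the turns beside a steep segment.* Consider a segment meeting $\Gamma'$. We claim that if $\theta>\phi$, then it is entered by a left turn and exited by a right turn. If $\theta<-\phi$, the senses are reversed.

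This follows from Lemma 1(a) whenever its line crosses the axis between the ends of $\Gamma$ and separates them. That is so if the inclination exceeds $\phi$, by Step 1, because $\phi X$ is much larger than $\sqrt{MX}$.

The only remaining possibility, in case (A), is that $\Gamma$ runs backward along a barrier, and hence along an edge of $\mathcal C$. It would then visit points $P$ and $P'$ of that edge in this order, while $q^-,P',P,q^+$ occur in this order around $\partial\mathcal C$. Its arcs from $q^-$ to $P$ and from $P'$ to $q^+$ would intersect. This is impossible for a shortest path, and the claim follows.

In particular, a left turn in $\Gamma'$ goes from a direction at most $\phi$ to a direction at least $-\phi$, and symmetrically for a right turn. The size of each turn is therefore the absolute difference of the two directions, with no correction modulo $2\pi$.

*Step 3: a large turn leads to a contradiction.* Suppose that a segment $S_1$ with a point over window $k$ has $|\theta_1|>\Phi$. Number the segments consecutively, with directions $\theta_i$ and lines $\ell_i$. By (5), both ends of $S_1$ lie in $\Gamma'$.

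The conclusions of Steps 1 and 2 are preserved by reflection in the axis. They are also preserved by reversing the path and rotating through $\pi$. We may thus assume that $\theta_1>\Phi$ and $\theta_2\le\theta_0\le\phi$.

Follow $S_0,S_1,S_2,\dots$ within $\Gamma'$ for as long as the turns alternate, and call this the *zigzag*. Its second turn is at least as large as its first. By Lemma 1(b), each later turn is larger than the preceding one. Hence
$$\Phi<\theta_1<\theta_3<\cdots,\qquad \theta_0\ge\theta_2>\theta_4>\cdots .$$
By Step 2, the zigzag either reaches the end of $\Gamma'$, or stops at a segment $S_{2i}$ with $|\theta_{2i}|\le\phi$ that is exited by a right turn.

If $\theta_2<-\phi$, the zigzag must reach the end of $\Gamma'$. It then crosses a whole window using only directions with $|\theta|>\phi$. This contradicts (5).

Otherwise $\ell_0$ and $\ell_2$ both have inclination at most $\phi$, and condition 3 gives $\theta_0-\theta_2\ge\delta$. Let $f$ denote height above $\ell_0$. It vanishes at the start of $S_1$ and is positive thereafter, by Lemma 1(a).

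By (5), the segments of the zigzag with $|\theta|>\Phi$ change $f$ by at most $CM/\Phi$ in total. All its other segments after $S_0$ move to the right, and decrease $f$ by at least $\delta$ per unit of horizontal distance. Their total horizontal extent is thus at most
$$\frac{CM}{\Phi\delta}=\frac{CX}M .$$
With (5), this shows that the zigzag stays within horizontal distance $CX/M$ of $S_1$ after leaving $S_0$. It therefore stops at a segment $S_{2i}$ as described, and $f\le CM/\Phi$ on that segment.

The rest of $\Gamma$ lies above $\ell_0$ and below $\ell_{2i}$. But the slope of $\ell_{2i}$ is smaller than that of $\ell_0$ by at least $\delta$. No point more than $CX/M$ to the right of $S_{2i}$ lies both above $\ell_0$ and below $\ell_{2i}$. So $\Gamma$ cannot reach its destination, which is a contradiction. ∎

### 4.2. Mean, variance and limit distribution

**Lemma 5.** *For $1\le p<\infty$, we have $\|\mathcal E_n-D(I)\|_p\le C$ for all $n\ge3$.*

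*Proof.* Let $N$ be the greatest depth of a window that is not good. By (4) it has an exponential tail, uniformly in $n$. Define:

- $J$ to be the union of the windows of depth greater than $N$;
- $W$ to be the sum of the $R_k$ over windows of depth at most $N+1$;
- $V$ to be the excess accumulated by the upper semiperimeter route outside the windows of depth greater than $N+1$.

We show that
$$|\mathcal E_n-D(I)|\le V+CW.\tag{6}$$
If $J$ is empty, this follows from $\mathcal E_n\le V$ and Lemma 2(a). Otherwise $J$ has at least two windows, by symmetry.

Take $\Gamma$ as in (A). By Lemma 4, its part over $J$ is the graph of a function. Over a window of depth $d$, its two costs differ by at most $C\Phi^4X=Ce^{-d/25}$, and these errors are summable. At the ends of $J$ we have $z^2\le9W$. Hence (1) and continuation give $D(J)\le\mathcal E_n+CW$. Parts (a) and (b) of Lemma 2 give $D(I)\le D(J)+CW$.

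Next take $z$ as in (B). Over $J$ it lies in $\mathcal C$ and uses only lines of $\Pi$, by Lemma 4 and condition 2. Construct a route as follows. Follow the upper semiperimeter to the falling gate line of the first window of $J$, and descend to $z$. Follow $z$ to the rising gate line of the last window of $J$, and return to the semiperimeter. By (1), this route has excess at most $\mathcal A(z)+V+CW$. Letting $\Xi'$ increase to $\Xi$ proves (6).

The moments of $W$ are bounded, by (3). To treat $V$, let $H(x)$ be the height of the upper boundary of $\mathcal C$. For $0<x<n$ and $y>0$, the measure of the lines separating $(x,y)$ from both $p^-$ and $p^+$ gives
$$\mathbb P[H(x)>y]=\exp\Big(-\tfrac12\big(\sqrt{x^2+y^2}+\sqrt{(n-x)^2+y^2}-n\big)\Big),$$
as in Aldous and Kendall (2008, Section 2). Thus $H(x)^2/X$ has uniformly bounded moments for $x$ in any window.

Since $H$ is concave and positive, $-H(x)/(n-x)\le H'(x)\le H(x)/x$. The semiperimeter excess over a window with ends $x',x''$ is therefore at most $C(H(x')^2+H(x'')^2)/X$. We can now apply (3) to these contributions.

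Finally, the part of the route to the left of $I$ lies in $\mathcal C\cap\{x\le3\}$. Take the first lines to cross the negative axis with slopes in $[1,2]$ and in $[-2,-1]$. Their crossing distances are exponentially distributed, and they enclose this convex set in a triangle. This part of the route therefore has length with bounded moments. The right-hand end is treated in the same way. ∎

**Theorem 6.** *There are constants $\kappa>0$ and $\sigma>0$ such that, as $n\to\infty$,*
$$\mathbb E[\mathcal E_n]=\kappa\log n+O(1),\qquad \operatorname{Var}[\mathcal E_n]=\sigma^2\log n+O(\sqrt{\log n}),$$
*and*
$$\frac{\mathcal E_n-\kappa\log n}{\sigma\sqrt{\log n}}\ \longrightarrow\ N(0,1)\quad\text{in distribution.}$$

*Proof.* The interval $I$ has length $2\log n+O(1)$. Combine Lemmas 3 and 5, with $\kappa=2\gamma$ and $\sigma^2=2\varsigma^2$. ∎

### 4.3. Bounds for the constant

**Theorem 7.** *The constant in Theorem 6 satisfies*
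$$\frac1\pi\ \le\ \kappa\ \le\ 1-\frac{\sqrt\pi}{36}\Big(15-23\,e^{4/9}\operatorname{erfc}\tfrac23\Big)=0.8721\ldots .$$

*Proof.* The lower bound is contained in Lemma 3. For the upper bound we construct a path that crosses repeatedly between the two sides of the cell.

Let $U$ be the lower envelope of all upper barriers of $\Xi$. At $t=0$, it is determined by the Poisson point of the positive quadrant that minimizes $\alpha+\beta$. Hence $U^2/2$ is a unit exponential variable, and $\alpha/U$ is uniform on $(0,1)$ and independent of $U$; compare Kendall (2014, Section 4). By stationarity, at every fixed time,
$$\mathbb E\big[\dot U^2+\tfrac14U^2\,\big|\,U\big]=\tfrac23\cdot\tfrac12U^2.\tag{7}$$

Starting at time $0$, select alternately the next rising line and the next falling line of size at most $\frac12$, in the order of their centers. Call these $\ell_1,\ell_2,\dots$, with centers $\tau_i$ and sizes $c_i$. The gaps between centers are exponential with mean $4$, and the sizes are uniform on $(0,\frac12)$. All these variables are independent of one another and of the barriers.

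On $[\tau_i,\tau_{i+1}]$, for odd $i$, follow $\min(\ell_i,\ell_{i+1},U)$. For even $i$ use the corresponding maximum with the lower barriers. These arcs join at height zero, and their actions $\mathcal A_i$ have a common mean. Thus $D[\tau_1,\tau_{m+1}]\le\mathcal A_1+\dots+\mathcal A_m$. Since $D$ is monotone in the interval and $\tau_m/m\to4$, Lemma 3 and Fatou's lemma give
$$4\gamma\le\mathbb E[\mathcal A_1].$$

With everything else fixed, $\mathcal A_1$ is a concave function of $\sqrt{c_1}$. To see this, return to the coordinates $(x,y)$. The arc vanishes at both ends, so its action equals its $h_2$-cost. The line $\ell_1$ leaves a fixed point $(x_1,0)$ with slope $a$ proportional to $\sqrt{c_1}$. It meets the concave function $\min(\ell_2,U)$ after a horizontal distance $\Delta$, at a point where that function has slope $a'$. Then $d\Delta/da=-\Delta/(a-a')$, and
$$\frac{d\mathcal A_1}{da}=a\Delta+\tfrac12(a^2-a'^2)\frac{d\Delta}{da}=\tfrac12(a-a')\Delta .$$
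This is half the height at $x_1$ of the supporting line at the meeting point. It is nonincreasing in $a$, because the meeting point moves to the left as $a$ increases. This proves concavity, and the same argument applies to $\sqrt{c_2}$.

By Jensen's inequality, applied twice, we may replace both sizes by $(\mathbb E\sqrt{c_1})^2=\frac29$. At distance $s$ from the nearer end of the arc, the lower of the two selected lines then has $z^2/2=v$ and rate $\frac29+v$, where $v=\frac29(\cosh s-1)$. By (7), the mean rate of the arc there is
$$g(s)=\int_0^v\tfrac23ue^{-u}\,du+\big(\tfrac29+v\big)e^{-v}=\tfrac23-e^{-v}\big(\tfrac49-\tfrac v3\big).$$
Averaging over the length of the arc gives $\mathbb E[\mathcal A_1]\le2\int_0^\infty g(s)e^{-s/2}\,ds$. Substitute $u=2\sinh(s/2)$, so that $v=u^2/9$. We obtain
$$\kappa=2\gamma\le\frac43-\int_0^\infty e^{-u^2/9}\Big(\frac49-\frac{u^2}{27}\Big)\Big(1-\frac u{\sqrt{u^2+4}}\Big)\,du .$$
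The term $1$ in the last bracket contributes $5\sqrt\pi/12$ to the integral. Substituting $r=\sqrt{u^2+4}$ and integrating by parts shows that the other term contributes $\frac13-\frac{23\sqrt\pi}{36}e^{4/9}\operatorname{erfc}\frac23$. This gives the stated bound. ∎

**Corollary 8.** *Each semiperimeter route is longer than the shortest route by $(\frac43-\kappa+o(1))\log n$, in probability. In particular, the probability that either is a shortest route tends to zero.*

*Proof.* Over a good window, the lines forming $U$ satisfy $2|\dot z|\le z\le3\sqrt M$. Their inclination is $O(\sqrt{M/X})$, so they belong to $\Pi$. Hence the upper semiperimeter coincides with $U$ over the interval $J$ of Lemma 5.

The estimates in that lemma show that its excess differs from the action of $U$ over $I$ by at most $V+CW$. The rate of $U$ is stationary and ergodic, with mean $\frac23$ by (7). The excess divided by $\log n$ therefore tends to $\frac43$ in probability. Now use Theorems 6 and 7. ∎

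This proves Kendall's conjecture in its asymptotic form. For fixed $n$ the probability is not zero: with probability $e^{-n}$ no line separates $p^-$ from $p^+$, and then a semiperimeter route is shortest.

## 5. A lower bound for every network

A *network* is now any connected finite union of line segments containing $n$ given nodes. Its *average excess* is the average, over pairs of distinct nodes, of shortest-path distance minus Euclidean distance. Some spreading of the nodes must be assumed, since collinear nodes allow zero excess.

**Theorem 9.** *For each $K\ge1$ there is a constant $\eta>0$ with the following property. Let $w\ge1$ and $L\ge1$, and let $n$ nodes lie in a square of area $n$. Suppose that at least $n/K$ nodes can be selected so that no disc of radius $w$ contains more than $Kw^2$ selected nodes. Then every network of total length at most $Ln$ has average excess at least*
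$$\frac\eta L\log\frac{\eta\sqrt n}{Lw^2}.$$

*Proof.* Constants in this proof depend only on $K$. Let $P$ and $P'$ be independent uniform choices from the selected nodes. Covering by discs shows that a rectangle with both sides at least $w$ contains $P$ with probability at most $C\times\text{area}/n$.

Put $r_1=\varepsilon\sqrt n$. We choose $\varepsilon\le\frac12$ small enough that $\mathbb P[|P-P'|\ge2r_1]\ge\frac12$ whenever $r_1\ge w$. For a parameter $\mu\le1$, to be chosen as a constant multiple of $1/L$, put
$$r_0=w^2/\mu,\qquad \Lambda=\log(r_1/r_0).$$
We may assume that $\Lambda\ge1$, since otherwise the asserted bound is negative for small enough $\eta$.

Consider a point $\zeta$ of the network with a unit tangent $e$. Write $r=|\zeta-P|$. Let $\psi$ and $\psi'$ be the angles that $e$ makes with $\zeta-P$ and $P'-\zeta$. Along a path from $P$ to $P'$, both $\cos\psi$ and $\cos\psi'$ integrate to $|P-P'|$. The excess of the path is therefore exactly
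$$\frac12\int\big[(1-\cos\psi)+(1-\cos\psi')\big]\,ds.\tag{8}$$

Call $(\zeta,e)$ *efficient* if $r_0\le r\le r_1$ and $\max(\psi,\psi')\le\sqrt{\mu/r}$. At any other element with $r_0\le r\le r_1$, the excess (8) accumulates at rate at least $\mu/(5r)$.

If $|P-P'|\ge2r_1$, the path crosses the annulus $r_0\le r\le r_1$, and the integral of $ds/r$ along its part in that annulus is at least $\Lambda$. A shortest path uses each element at most once. Its excess is thus at least
$$\frac\mu5\Big(\Lambda\,\mathbb I_{[|P-P'|\ge2r_1]}-Z\Big),\qquad Z=\int_{\text{efficient}}\frac{ds}r,\tag{9}$$
where $Z$ is integrated over the whole network, in both orientations.

Fix $(\zeta,e)$ and a radius $\rho=2^ir_0\le r_1$, where $i\ge0$. If the element is efficient and $\rho\le r\le2\rho$, then:

- $P$ lies in a fixed rectangle with sides $2\rho$ and $4\sqrt{\mu\rho}$;
- $P'$ lies in a fixed rectangle with sides $2\sqrt n$ and $4\sqrt{n\mu/\rho}$.

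All four sides are at least $w$, because $r_0\le\rho\le\sqrt n$. By independence, the probability of this event is at most
$$C\,\frac{\rho\sqrt{\mu\rho}}n\,\sqrt{\frac\mu\rho}=\frac{C\mu\rho}n .$$
Divide by $\rho$, sum over the at most $3\Lambda$ radii, and integrate over the oriented network, whose length is at most $2Ln$. This gives $\mathbb E[Z]\le C_1\mu L\Lambda$ for a constant $C_1\ge1$.

Choose $\mu=1/(4C_1L)$. By (9), the mean excess between $P$ and $P'$ is at least $\mu\Lambda/20$. The average over all pairs of nodes is at least $K^{-2}$ times this, which proves the theorem. ∎

For bounded $L$, Theorem 9 gives average excess $\Omega(\log n)$ whenever $w\le n^{1/4-\epsilon}$ for a fixed $\epsilon>0$. This matches the $O(\log n)$ construction of Aldous and Kendall (2008, Theorem 1(b)). It answers Kendall's question: no network of linear length on such nodes has sublogarithmic excess.

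The hypothesis is weaker than that of Aldous and Kendall (2008, Theorem 2). They assume that a uniform choice from a positive fraction of the nodes can be coupled, with probability tending to one, to within distance $w=o(\sqrt{\log n})$ of a uniform point in a square or disc of area comparable to $n$. We may take $w\ge1$. Partition the plane into squares of side $w$. For a large constant $C$, a square containing more than $Cw^2$ of these nodes has at least half its mass unmatched by the coupling. Such squares hold only $o(n)$ of the nodes, and discarding those nodes gives our hypothesis.

## 6. Complements and conclusion

**The value of the constant.** We have not found $\kappa$ or $\sigma$ in closed form, and we do not expect either bound in Theorem 7 to be sharp. Lemma 3 gives
$$\kappa=\frac2k\,\mathbb E\big[D[0,k]\big]+O(1/k),$$
which offers a way to estimate $\kappa$ numerically. The lower bound $1/\pi$ allows a path to jump without cost to the best line at each time. Improving it substantially will require some account of the cost of changing lines.

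**Traffic along true geodesics.** The flow results of Kendall (2011, 2014) concern semiperimeter routes. Corollary 8 shows that shortest routes are different, and it remains open whether their flow through the center of the city has a limiting distribution. Lemma 4 suggests that any such limit can again be described by the improper line process.
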